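\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sieg}{\mathfrak{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Real multiplication, metric graphs and \\ the Schottky locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
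\label{sec:intro}

Can the general abelian variety with real multiplication be a Jacobian? This is
a test case for the Coleman--Oort conjecture, which predicts that for large $g$
no Shimura subvariety of $\cA_g$ of positive dimension lies generically in the
Schottky locus. By the Schottky locus we mean the image $\cJ_g$ of the Torelli
map $\cM_g\to\cA_g$. A subvariety \emph{lies generically} in $\cJ_g$ if it meets
$\cJ_g$ and is contained in the closure of $\cJ_g$.

Building on work of Hain \cite{Hain}, de Jong and Zhang \cite{dJZ} showed that
the answer is no for $g>4$ and for some quartic fields. Bainbridge and M\"oller
\cite{BM14} settled genus four. The history of the conjecture is told in
\cite{MO}, and a recent preprint of Chen \cite{Chen} announces a proof for
$g\geq 1000$. In this note we give a short proof of the theorem of Bainbridge
and M\"oller. It yields the case $g>4$ along the way.

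\begin{theorem}
  \label{thm:main}
  Let $\cO$ be any order in a totally real number field of degree $g\geq 4$.
  Then no component of the locus in $\cA_g$ of abelian varieties with real
  multiplication by $\cO$ lies generically in $\cJ_g$.
\end{theorem}

The method of \cite{Hain} and \cite{dJZ} rests on a rigidity theorem for
homomorphisms from higher rank lattices to mapping class groups. The only
earlier proof we know that covers every quartic field is the one in \cite{BM14}.
It starts from the description of the boundary of the real multiplication locus
in \cite{BM12} and works through a list of boundary strata of
$\overline{\cM}_4$. It needs a Torelli theorem for these strata, Gerritzen's
equation for the degenerate Schottky locus, and a further argument for
separating nodes.

We use none of this, because we look only at monodromy. Every totally positive
element $a$ of the field gives a direction in which to approach a cusp, and the
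monodromy in that direction is the form $\Tr(axy)$ on a lattice in the field. If
the abelian varieties are Jacobians, this form is the cycle pairing of a metric
graph. For generic $a$, two edge-disjoint circuits in the graph would be zero
divisors in the field. This excludes every graph except $K_{3,3}$. In that
remaining case we move $a$ until one edge length has become slightly negative.
The form is then still positive definite, but a graph realizing it would need
ten edges, and only nine are available in genus four.

The idea of working at the cusp comes from \cite{BM14}. So does the use of the
nonzero product of two disjoint circuits, which is called the disjoint loop
argument there. The constraint on the monodromy of Jacobians is classical and
underlies the tropical Schottky problem \cite{BMV, CKS}. It was applied to cubic
threefolds by Gwena \cite{Gwena}, and it is the starting point of Engel, de Gaay
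Fortman and Schreieder \cite{EGS}, whose treatment of abelian fourfolds uses the
same forms as our Lemma~\ref{lem:obtuse}. The three combinatorial lemmas below
are essentially known; we give their sources and prove them in full. What we
believe to be new is Proposition~\ref{prop:trace} and its application to
Theorem~\ref{thm:main}.

Bainbridge and M\"oller also ask for the dimension of the intersection of the
real multiplication locus with $\cJ_g$. Our argument needs a free choice of
direction at the cusp, and it gives nothing beyond the bound $g-1$.

Section~\ref{sec:cusps} recalls the period matrices of the real multiplication
locus, and Section~\ref{sec:graphs} contains the three lemmas. In
Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from two
propositions. These are proved in Sections~\ref{sec:monodromy}
and~\ref{sec:trace}.

\section{Periods of the real multiplication locus}
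\label{sec:cusps}

Let $F$ be a totally real field of degree $g$. Its embeddings
$\sigma_1,\dots,\sigma_g$ identify $F_\RR=F\otimes\RR$ with $\RR^g$ and
$F\otimes\CC$ with $\CC^g$. We write $\HH$ for the upper half plane and
$\Sieg_g$ for the Siegel upper half space.

\paragraph{Trace forms.}

A \emph{lattice} in $F$ is a subgroup generated by a $\QQ$-basis. On such a
lattice, each $a\in F_\RR$ defines the \emph{trace form}
\[
  q_a(x,y)=\Tr(axy)=\sum_i\sigma_i(a)\sigma_i(x)\sigma_i(y).
\]
It is positive definite if and only if $a$ is totally positive.

\paragraph{Components.}

We use the standard uniformization of the real multiplication locus
\cite[\S9.2]{BL}. For each component there is a lattice $M\subset F^2$ of rank
$2g$, unimodular for the symplectic form $\Tr(xy'-x'y)$, such that the component
consists of the principally polarized abelian varieties
\[
  A_z=\CC^g/\{xz+y : (x,y)\in M\},\qquad z\in\HH^g.
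\]
We allow every such $M$, so the order $\cO$ will play no further role.

\paragraph{Period matrices.}

The sublattice $M\cap(0\oplus F)$ is primitive and Lagrangian. Hence $M$ has a
symplectic basis of the form $(x_j,u_j)$, $(0,y_j)$, where $1\leq j\leq g$ and
$\Tr(x_jy_k)=\delta_{jk}$. In the basis $y_1,\dots,y_g$ of $\CC^g$, the $k$th
coordinate of $x_jz+u_j$ is $\Tr(zx_jx_k)+\Tr(u_jx_k)$. So $A_z$ has the period
matrix
\begin{equation}
  \label{eq:period}
  \Pi(z)=Q_z+B,\qquad Q_z=\bigl(\Tr(zx_jx_k)\bigr)_{j,k},
\end{equation}
where $B$ is a rational matrix independent of $z$. For $a\in F$, the matrix
$Q_a$ is the Gram matrix of $q_a$ on the lattice $\ZZ x_1+\dots+\ZZ x_g$.

\section{Properties of cographic lattices}
\label{sec:graphs}

Our graphs are finite and connected, and may have loops and multiple edges. We
orient the edges and regard an element $x\in H_1(\Gamma,\ZZ)$ as a family of
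integers $x_e$ indexed by the edges of $\Gamma$. The \emph{genus} of $\Gamma$ is
the rank of this group. A \emph{circuit} is a simple closed path, which we
identify with its homology class. A lattice $L$ with a symmetric bilinear form
$q$ is \emph{cographic} if there are a graph $\Gamma$, real edge lengths
$\ell_e>0$ and an identification $L=H_1(\Gamma,\ZZ)$ such that
\begin{equation}
  \label{eq:cycle}
  q(x,y)=\sum_e \ell_e\,x_e\,y_e.
\end{equation}

The pair $(L,q)$ does not change if we delete a vertex of valence one with its
edge, or merge the two edges at a vertex of valence two and add their lengths.
In genus $g\geq2$ we may therefore take $\Gamma$ to be \emph{reduced}, meaning
that all valences are at least three. The numbers $V$ of vertices and $E$ of
edges then satisfy $E=V+g-1$ and $2E\geq 3V$, so that
\begin{equation}
  \label{eq:count}
  V\leq 2g-2,\qquad E\leq 3g-3.
\end{equation}

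The first lemma goes back to Erd\H{o}s and P\'osa \cite{EP}.

\begin{lemma}
  \label{lem:K33}
  A reduced graph of genus $g\geq4$ in which any two circuits share an edge is
  the complete bipartite graph $K_{3,3}$. In particular $g=4$.
\end{lemma}

\begin{proof}
  Deleting the edges of a circuit leaves a forest, which has at most $V-1$
  edges. So every circuit has at least $g$ edges.

  If $g=4$, there are thus no loops, multiple edges or triangles. The sets of
  neighbors of two adjacent vertices are then disjoint, each has at least three
  elements, and neither contains both ends of an edge. Since $V\leq 6$, they
  partition the vertices into two triples. As all valences are at least three,
  the graph is $K_{3,3}$.

  If $g\geq5$, we delete nonseparating edges and reduce the graph again to
  arrange that $g=5$. Now every circuit has at least five edges, so there are at
  least $1+3+6$ vertices within two steps of any vertex. This contradicts
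  $V\leq 8$.
\end{proof}

For positive definite $q$, call $x\in L$ a \emph{Voronoi vector} if
$q(x,x)\leq q(y,y)$ for all $y\in x+2L$. For the next lemma, compare \cite{BHN}.

\begin{lemma}
  \label{lem:voronoi}
  In a cographic lattice, $x$ is a Voronoi vector if and only if $|x_e|\leq1$
  for all edges $e$. In particular, circuits are Voronoi vectors.
\end{lemma}

\begin{proof}
  The edges with $x_e$ odd meet each vertex an even number of times, so they can
  be partitioned into circuits. The sum $x'$ of these circuits lies in $x+2L$,
  and $|x'_e|$ is $1$ or $0$ according as $x_e$ is odd or even. Every
  $y\in x+2L$ satisfies $|y_e|\geq|x'_e|$ for all $e$. By \eqref{eq:cycle}, $x$
  is therefore a Voronoi vector exactly when $|x_e|=|x'_e|$ for all $e$.
\end{proof}

The last lemma is a lattice version of the fact that the matroid of the complete
graph $K_5$ is not cographic. The first half of the proof is the classical
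theory of obtuse superbases, see \cite{CS}.

\begin{lemma}
  \label{lem:obtuse}
  Let $q$ be a real symmetric bilinear form on a lattice $L$ with basis
  $v_1,\dots,v_4$, and put $v_0=-(v_1+\dots+v_4)$. If $q(v_i,v_j)<0$ for all
  $0\leq i<j\leq4$, then $(L,q)$ is positive definite and not cographic.
\end{lemma}

\begin{proof}
  Since $\sum v_i=0$, we have for $x=\sum_{i=0}^4 n_iv_i$ Selling's formula
  \[
    q(x,x)=-\sum_{i<j}q(v_i,v_j)\,(n_i-n_j)^2.
  \]
  It shows that $q$ is positive definite. It also shows that $x$ is a Voronoi
  vector if all $n_i\in\{0,1\}$, since each $|n_i-n_j|$ is then as small as its
  parity allows.

  Suppose that $(L,q)$ comes from a reduced graph, and fix an edge $e$. Applying
  Lemma~\ref{lem:voronoi} to the vectors $v_i+v_j$ with $i\neq j$, we see that
  at most one of the five integers $(v_i)_e$ is positive and at most one is
  negative. So $e$ contributes to at most one of the ten numbers $q(v_i,v_j)$
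  with $i<j$. All ten are nonzero, but by \eqref{eq:count} there are at most
  nine edges.
\end{proof}

\section{Reduction to trace forms}
\label{sec:reduction}

The main theorem follows from one statement about Jacobians and one about number
fields, both given at the end of this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that a component, with period matrices \eqref{eq:period}, lies
  generically in $\cJ_g$. Choose $z_0\in\HH^g$ with $A_{z_0}\in\cJ_g$, and let
  $L=\ZZ x_1+\dots+\ZZ x_g$. By Proposition~\ref{prop:trace} there is a totally
  positive $a\in F$ for which $(L,q_a)$ is not cographic. Multiplying $a$ by a
  positive integer, we may assume that $Q_a$ is integral. For $w\in\CC$ we have
  \[
    \Pi(z_0)+wQ_a=\Pi(z_0+wa).
  \]
  If this matrix lies in $\Sieg_g$, then $z_0+wa\in\HH^g$, so the matrix
  represents a point of our component. Proposition~\ref{prop:monodromy} now says
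  that $(L,q_a)$ is cographic, a contradiction.
\end{proof}

\begin{prop}
  \label{prop:monodromy}
  Let $g\geq2$, let $\tau_0\in\Sieg_g$ represent a point of $\cJ_g$, and let $Q$
  be a positive definite symmetric integral matrix. Suppose that every point of
  $\Sieg_g$ of the form $\tau_0+wQ$, $w\in\CC$, represents a point of the
  closure of $\cJ_g$. Then $(\ZZ^g,Q)$ is cographic.
\end{prop}

\begin{prop}
  \label{prop:trace}
  Let $L$ be a lattice in a totally real field $F$ of degree $g\geq4$. Then
  there is a totally positive $a\in F$ such that $(L,q_a)$ is not cographic.
\end{prop}

\section{Monodromy of degenerating Jacobians}
\label{sec:monodromy}

Proposition~\ref{prop:monodromy} is well known in substance. We derive it from
three textbook facts.

\begin{enumerate}
\item[(i)] Siegel modular forms of a suitable weight embed $\cA_g$ as a locally
  closed subvariety of some $\PP^N$. Such forms have Fourier expansions
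  $\sum c(R)e^{2\pi i\tr(R\tau)}$ over positive semidefinite half-integral
  matrices $R$ \cite{Freitag}. The Torelli map is a morphism of varieties, and
  its image $\cJ_g$ is locally closed \cite{MO}.
\item[(ii)] (Stable reduction \cite{DM}.) A smooth curve of genus $g\geq 2$ over
  a discretely valued field has a stable model after a finite extension of the
  field.
\item[(iii)] (Picard--Lefschetz \cite[Chapter~X]{ACG}.) Consider a family of
  stable curves over a disc with coordinate $s$, smooth for $s\neq0$. Let
  $\Gamma$ be the dual graph of the central fiber, and let the node $e$ have
  local equation $uv=s^{n_e}$ and vanishing cycle $\delta_e$. For a smooth fiber
  $C$, the map $x\mapsto(\langle x,\delta_e\rangle)_e$ sends $H_1(C,\ZZ)$ onto
  $H_1(\Gamma,\ZZ)$. The monodromy is
  $x\mapsto x\pm\sum_e n_e\langle x,\delta_e\rangle\delta_e$, with a sign that
  depends only on conventions.
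\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:monodromy}]
  The $w$ with $\tau_0+wQ\in\Sieg_g$ form an upper half plane containing $0$. As
  $Q$ is integral, the image of $\tau_0+wQ$ in $\cA_g$ depends only on
  $t=e^{2\pi iw}$. Modular forms restrict to power series in $t$, because
  $\tr(RQ)\geq0$. So by (i) we obtain a holomorphic map from a full disc to the
  closure of $\cJ_g$ in $\PP^N$. It sends $t=1$ into $\cJ_g$, and hence all
  points outside a discrete subset of the disc.

  The germ of this map at $0$ is a point of $\cJ_g$ over the field $K$ of
  convergent Laurent series in $t$. Since $\cM_g\to\cJ_g$ is surjective, this
  point comes from a smooth curve over a finite extension of $K$, which by (ii)
  we may assume to have a stable model. By Puiseux's theorem the extension is
  given by $t=s^m$ for some $m$. We thus have a family as in (iii) whose fiber
  over $s=e^{2\pi iw}$ has the Jacobian represented by $\tau(w)=\tau_0+mwQ$.

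  On the universal cover of the punctured disc, the period map of this family
  agrees pointwise with $\tau$ modulo the countable group $\Sp_{2g}(\ZZ)$. One
  group element works for uncountably many $w$, and so for all $w$ by the
  identity theorem. After a change of symplectic basis, the period map is
  therefore $\tau$. Let $T$ be the monodromy of the family and let
  $U=\mat{1&mQ\\0&1}$. Then
  \[
    T^k\tau(w)=\tau(w+k)=U^k\tau(w)\qquad\text{for all }k\in\ZZ.
  \]
  The stabilizer of a point of $\Sieg_g$ in $\Sp_{2g}(\ZZ)$ is finite, so two of
  the elements $U^{-k}T^k$ coincide. Hence $T^k=U^k$ for some $k\geq1$.

  Now consider the form $\langle x,T^ky-y\rangle$ on $H_1(C,\ZZ)$ modulo its
  radical. Computed from $U^k$, it is $\pm kmQ$ on $\ZZ^g$. Computed from (iii),
  it is $\pm\sum_e kn_ex_ey_e$ on $H_1(\Gamma,\ZZ)$. The signs agree because $Q$
  is positive definite. So $Q$ has the form \eqref{eq:cycle} with
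  $\ell_e=n_e/m$.
\end{proof}

\section{Checking the trace forms}
\label{sec:trace}

It remains to prove Proposition~\ref{prop:trace}. Suppose to the contrary that
$(L,q_a)$ is cographic for every totally positive $a\in F$.

\paragraph{The generic direction argument.}

Choose $r$ such that every class in $L/2L$ contains a vector $y$ with
$q_1(y,y)\leq r$, and consider the finite set
\[
  S=\{x\in L: q_1(x,x)\leq 2r\}.
\]
If $1<\sigma_i(a)<2$ for all $i$, then $q_1\leq q_a\leq 2q_1$ as quadratic
forms, so all Voronoi vectors of $q_a$ lie in $S$. Since $F$ is dense in
$F_\RR$, we can fix such an $a\in F$ outside the finitely many hyperplanes
$\Tr(ac)=0$, where $c$ runs over the nonzero elements $xy-x'y'$ with
$x,y,x',y'\in S$. Then
\begin{equation}
  \label{eq:generic}
  q_a(x,y)=q_a(x',y')\quad\Longrightarrow\quad xy=x'y'\ \text{ in }F
  \qquad(x,y,x',y'\in S).
\end{equation}

Realize $(L,q_a)$ by a reduced graph $\Gamma$. By Lemma~\ref{lem:voronoi}, its
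circuits lie in $S$. Two edge-disjoint circuits $x,y$ would satisfy
$q_a(x,y)=0=q_a(0,0)$, and so $xy=0$, which is impossible in a field. By
Lemma~\ref{lem:K33}, we must have $g=4$ and $\Gamma=K_{3,3}$.

\paragraph{The exceptional graph $K_{3,3}$.}

Number the vertices on each side by $0,1,2$, and orient the edge $ij$ from the
left vertex $i$ to the right vertex $j$. Then $L$ is the group of integral
$3\times3$ arrays whose rows and columns sum to zero. A circuit with four edges
will be called a \emph{square}; up to sign it is given by two rows and two
columns. Any two edges lie on a common square. For each edge $e$ of a square
$s$, there is a square $s^e$ that shares only the edge $e$ with $s$: use the row
and column of $e$, together with the row and column that $s$ misses.

An element of $L$ is freely determined by its lower right $2\times2$ block, so
the four squares through the edge $00$,
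\begin{gather*}
  v_1=\mat{1&-1&0\\-1&1&0\\0&0&0},\qquad
  v_2=\mat{-1&0&1\\1&0&-1\\0&0&0},\\
  v_3=\mat{1&0&-1\\0&0&0\\-1&0&1},\qquad
  v_4=\mat{-1&1&0\\0&0&0\\1&-1&0},
\end{gather*}
form a basis. In the ten-dimensional space of real symmetric bilinear forms on
$L$, let $W$ be the hyperplane $q(v_1,v_3)=q(v_2,v_4)$. For arbitrary real
numbers $\ell_e$ the form \eqref{eq:cycle} lies in $W$, since both sides equal
$\ell_{00}$. The form determines these numbers, because $\ell_e=\pm q(s,s^e)$
for any square $s$ through $e$. Thus \eqref{eq:cycle} defines an isomorphism
$\RR^9\to W$.

In particular $q_a\in W$, so \eqref{eq:generic} gives the relation
$v_1v_3=v_2v_4$ in the field $F$. Consequently \emph{every} trace form $q_b$,
$b\in F_\RR$, lies in $W$. This means that
\begin{equation}
  \label{eq:lengths}
  q_b(x,y)=\sum_e\ell_e(b)\,x_e\,y_e,\qquad \ell_e(b)=\pm\Tr(b\,s\,s^e).
\end{equation}

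No two of the nine linear forms $\ell_e$ on $F_\RR$ are proportional. Indeed,
given edges $e\neq f$, take a square $s$ through both. The squares $s^e$ and
$s^f$ have different supports, so they are linearly independent. Since $s$ is
invertible in $F$, so are $ss^e$ and $ss^f$, and hence so are $\ell_e$ and
$\ell_f$.

\paragraph{Crossing a wall.}

The open polyhedral cone in $F_\RR$ on which all $\ell_e$ are positive contains
$a$ but not $-a$, so it has a facet. The nine hyperplanes $\ell_e=0$ are
distinct. At a general point of the facet, one of the $\ell_e$ therefore
vanishes and the other eight are positive. Renumber the vertices so that the
vanishing one is $\ell_{00}$, and define $v_1,\dots,v_4$ by the new numbering.
Just beyond this point we find $b\in F$ whose lengths $\ell_e=\ell_e(b)$ satisfy
\[
  \ell_{00}<0\qquad\text{and}\qquad \ell_e>|\ell_{00}|\quad\text{for }e\neq00.
\]
With
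\[
  v_0=-(v_1+v_2+v_3+v_4)=\mat{0&0&0\\0&-1&1\\0&1&-1},
\]
formula \eqref{eq:lengths} gives $q_b(v_1,v_3)=q_b(v_2,v_4)=\ell_{00}$ and
\begin{align*}
  q_b(v_1,v_2)&=-\ell_{00}-\ell_{10}, & q_b(v_0,v_1)&=-\ell_{11},\\
  q_b(v_2,v_3)&=-\ell_{00}-\ell_{02}, & q_b(v_0,v_2)&=-\ell_{12},\\
  q_b(v_3,v_4)&=-\ell_{00}-\ell_{20}, & q_b(v_0,v_3)&=-\ell_{22},\\
  q_b(v_4,v_1)&=-\ell_{00}-\ell_{01}, & q_b(v_0,v_4)&=-\ell_{21}.
\end{align*}
All ten numbers are negative. By Lemma~\ref{lem:obtuse}, the form $q_b$ is
positive definite, so that $b$ is totally positive, and $(L,q_b)$ is not
cographic. This contradiction proves Proposition~\ref{prop:trace}, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
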